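\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{corA}{Corollary \ref{cor:finite}}
\newtheorem*{corB}{Corollary \ref{cor:many}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Surfaces in the complements of all Berge knots]{Closed essential surfaces in the complements of all Berge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isotopy the closed essential surfaces in the complement of every Berge knot. For knots on the fiber of a trefoil or the figure eight knot, the isotopy classes are in bijection with certain continued fraction expansions of one rational number. Every other hyperbolic Berge knot is small, apart from an explicit infinite family and two sporadic knots, each of which has exactly one such surface. The proof goes through an isotopy classification of closed meridionally incompressible surfaces for prime $(1,1)$--knots, which also answers a question of Eudave-Mu\~noz.
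\end{abstract}

\maketitle

\section{Introduction}

There are few classes of knots for which all closed essential surfaces in the complement are known. Here we add the Berge knots \cite{berge} to their number. By a theorem of Greene \cite{greene} these are all the doubly primitive knots, and conjecturally they are all the knots in $S^3$ with a lens space surgery.

Baker \cite{baker} studied two of Berge's twelve families, VII and VIII, whose knots lie on the fiber of a trefoil or the figure eight knot. He gave an algorithm listing their closed essential surfaces. For the trefoil he showed that each surface corresponds to a solution of a subset sum equation. His uniqueness statement concerns isotopies that also avoid the fibered knot, and in the complement of the Berge knot alone he tells surfaces apart by their genus. We treat all twelve families and determine the isotopy classes. Two consequences are the following.

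\begin{corA}
The complement of a nontrivial Berge knot contains only finitely many connected closed essential surfaces up to isotopy, and the slope of Berge's lens space surgery is not a boundary slope.
\end{corA}

\begin{corB}
For each $n\geq1$ some Berge knot has at least $\binom{2n}{n}$ pairwise non-isotopic closed essential surfaces of genus $2n+4$ in its complement.
\end{corB}

We say that a Berge knot has \emph{parameters} $(p,k)$ if it has a lens space surgery whose dual is the simple knot $K(p,\pm k^2,k)$; see \S\ref{subsec:berge}. Closed essential surfaces are understood to be connected, and a knot whose complement contains none is \emph{small}.

\begin{thm}\label{thm:main}
Let $K$ be a nontrivial Berge knot.
\begin{enumerate}
\item Suppose $K$ has parameters with $k^2\equiv\pm(k+1)\pmod p$, as in families VII and VIII. Then the isotopy classes of closed essential surfaces of genus $g$ in its complement are in bijection with the expansions
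\[
\frac{k+1}{p}=a_0+\cfrac{1}{a_1-\cfrac{1}{a_2-\cfrac{1}{\dots-\cfrac{1}{a_{2g+1}}}}}
\]
with integer coefficients in which $g+1$ of $a_1,\dots,a_{2g+1}$ are at least $2$ and the other $g$ are at most $-2$.
\item Suppose $K$ has parameters in the following table. Then its complement contains exactly one closed essential surface up to isotopy, of the genus shown.
\[
\begin{array}{lll}
\text{family}&\text{parameters}&\text{genus}\\ \hline
\mathrm{IV}&k=(d^2-1)/2,\ \ p\equiv\pm(k-1)d \bmod k^2,\ \ d\geq5\text{ odd}&(d-1)/2\\
\mathrm{IX}&(p,k)=(107,24)&2\\
\mathrm{X}&(p,k)=(239,36)&3
\end{array}
\]
\item In every other case, either $K$ is small, or $K$ is a cable of a torus knot and the companion torus is the only closed essential surface.
\end{enumerate}
\end{thm}

Part (1) sharpens Baker's theorem to a bijection with isotopy classes, with one formula for both families. Parts (2) and (3) cover the remaining ten families.

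We deduce Theorem~\ref{thm:main} from a result on $(1,1)$--knots. A \emph{chain}, defined in \S\ref{subsec:construction}, is a certain kind of path in the curve graph of the twice-punctured Heegaard torus. It joins the two curves of the Heegaard diagram.

\begin{thm}\label{thm:general}
Let $L$ be a prime $(1,1)$--knot in $S^3$ or a lens space, with a fixed $(1,1)$--diagram.
\begin{enumerate}
\item The isotopy classes of closed meridionally incompressible surfaces in the complement of $L$ are in bijection with the chains of the diagram. There are finitely many chains.
\item If $L$ is a simple knot, then its exterior has no essential surface with meridional boundary, and every closed essential surface in it is meridionally incompressible.
\end{enumerate}
\end{thm}

The closest earlier work is that of Eudave-Mu\~noz \cite{em99,em06}. He proved that the surfaces in (1) are the boundaries of neighborhoods of toroidal graphs in which the knot is level and well wrapped. Chains record this description relative to a fixed diagram. What we add in (1) is that distinct chains give non-isotopic surfaces, and that their number is finite. Eudave-Mu\~noz and Ram\'irez-Losada \cite{emrl} gave a construction of all $(1,1)$--knots with an essential meridional surface. Part (2) says that no prime simple knot is among them.

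In \cite[\S2]{em06} Eudave-Mu\~noz asks whether a $(1,1)$--knot can have two non-isotopic closed meridionally incompressible surfaces, and suggests that it cannot. Corollary~\ref{cor:em} gives $(1,1)$--knots in $S^3$ with arbitrarily many.

\subsection{Outline of Theorem~\ref{thm:main}}
Baker adapts the classification of surfaces in once-punctured torus bundles \cite{cjr,fh}. We work instead with the dual knot and the Heegaard torus of the lens space, which are available in every family.

In Section~\ref{sec:chains} we build a surface from each chain and show that it determines the chain. In Section~\ref{sec:structure} we put an arbitrary surface, possibly meeting the knot, into a normal form. In Section~\ref{sec:convexity} we show that intersection numbers are convex along the resulting path, and deduce Theorem~\ref{thm:general}. In Section~\ref{sec:twisting} we use convexity to confine chains to a covering graph of the Farey graph. In Section~\ref{sec:berge} we list the chains of each Berge knot.

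\section{Preliminaries}

Throughout, $M$ is $S^3$ or a lens space (not $S^1\times S^2$). All surfaces are orientable, so closed surfaces separate $M$. A knot $L\subset M$ is \emph{prime} if every sphere meeting $L$ transversely in at most two points bounds a ball that misses $L$ or meets it in a trivial arc.

Call a disk \emph{light} if it meets $L$ at most once. A \emph{c-disk} for a surface $F$ transverse to $L$ is a light disk $D$ with $D\cap F=\bdry D$ whose boundary bounds no light disk in $F$. A closed connected surface is \emph{c-essential} if it has no c-disk and is not a sphere meeting $L$ at most twice. The closed \emph{meridionally incompressible} surfaces are the c-essential surfaces disjoint from $L$. They are essential in the exterior.

\begin{lemma}\label{lem:cut}
Suppose $L$ is prime and no c-essential surface meets $L$. Then the exterior of $L$ has no essential surface with meridional boundary, and each closed essential surface in it is c-essential.
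\end{lemma}

\begin{proof}
Otherwise there is a closed connected surface $F$, with $F-N(L)$ essential, that meets $L$ or has a c-disk. Any c-disk meets $L$ once. Surgery along it preserves incompressibility, and each resulting component meets $L$. If $\chi(F-L)<0$, then the punctured components again have negative Euler characteristic, with the same sum. So repeated surgery ends with a c-essential surface meeting $L$. If $\chi(F-L)=0$, then $F$ is a twice-punctured sphere or a torus obtained by tubing one along $L$. By primeness $F-N(L)$ is then compressible or $\bdry$--parallel.
\end{proof}

\subsection{The twice-punctured torus and $(1,1)$--knots}
Let $T=\R^2/\Z^2$ have marked points $z,w$, and put $\Sigma=T-\{z,w\}$. A \emph{curve} is a nonseparating circle in $\Sigma$, and a \emph{link arc} is an embedded arc from $z$ to $w$. Both are taken up to isotopy. For a link arc $c$ let $\hat c=\bdry N(c)$. The essential circles in $\Sigma$ are the curves and the circles $\hat c$.

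We write $\iota$ for geometric intersection number in $\Sigma$, and $\Delta$ for the absolute value of algebraic intersection number in $T$. When comparing several circles and link arcs we use geodesics for a complete hyperbolic metric, so that all pairs meet minimally. A vector $(x,y)$ has \emph{slope} $x/y$ and \emph{height} $y$.

Two curves $\alpha,\beta$ with $\Delta(\alpha,\beta)\neq0$ form a \emph{$(1,1)$--diagram}. It defines a knot $L$ in
\[ M=V_0\cup(T\times I)\cup V_1 .\]
Here $L$ consists of the strands $\{z,w\}\times I$ and a trivial arc in each solid torus $V_j$. The curves $\beta$ and $\alpha$ bound disks in $V_0-L$ and $V_1-L$ respectively. We view $V_j$ as a small ball about a point of $L$ together with a $1$--handle whose cocore is this disk.

A c-essential surface cannot lie in a ball meeting $L$ in a trivial arc, since the complement of that arc has cyclic fundamental group. Nor can it lie to one side of a torus $T\times\{t\}$, since it could then be isotoped off the meridian disk on that side.

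\subsection{Continued fractions}
We write $[a_1,\dots,a_l]=1/(a_1-[a_2,\dots,a_l])$, the empty expansion being $0$. The Farey graph joins slopes $s,s'$ when $\Delta(s,s')=1$. An edge-path $s_0,\dots,s_n$ is \emph{minimal} if $\Delta(s_{i-1},s_{i+1})\geq2$ for $0<i<n$.

We use two standard facts from \cite{fh,ht}. A minimal path stays in the strip of triangles crossed by the geodesic between its ends. Minimal paths from $s_0=\infty$ to $r$ correspond to expansions $r=a_0+[a_1,\dots,a_{n-1}]$ with $|a_i|\geq2$ for $i\geq1$, the vertices $s_1,\dots,s_n$ being the partial fractions. The sign of $s_{i+1}-s_i$ is that of $a_i$. The \emph{twist} of the path is
\[ t=\sum_{i=1}^{n-1}\sgn(s_{i+1}-s_i)=\sum_{i=1}^{n-1}\sgn(a_i). \]
This is the count that governs boundary slopes of two-bridge knots in \cite{ht}.

\subsection{Berge knots}\label{subsec:berge}
The \emph{simple knot} $K(p,q,k)$ has the diagram in which $w-z=(k/p,0)$ and $\beta$, $\alpha$ are straight circles with directions $(1,0)$, $(q,p)$. All intersections of $\alpha$ with $\beta$ have the same sign. Changing the sign of $k$ or $q$ does not change the exterior. Exchanging the solid tori gives $K(p,q,k)\cong K(p,q',kq')$, where $qq'\equiv1\pmod p$ \cite[\S2]{ras}. So parameters $(p,k)$ determine the exterior, and $k$ may be replaced by any of $\pm k^{\pm1}$ modulo $p$.

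Berge \cite{berge} showed that the duals of his knots are simple. By Rasmussen's tabulation \cite[\S6.2]{ras}, reproduced in \cite[\S1.2]{greene}, the Berge knots are those with the following parameters, where $d>0$.
\[
\begin{array}{lll}
\text{I, II}& p=ik\pm1,&\gcd(i,k)\leq2;\\
\text{III}& p\equiv\pm(2k-1)d\pmod{k^2},& k+1=de,\ e\text{ odd};\\
\text{IV}& p\equiv\pm(k-1)d\pmod{k^2},& 2k+1=de;\\
\text{V}& p\equiv\pm(k+1)d\pmod{k^2},& k+1=de,\ d\text{ odd};\\
\text{VII, VIII}& k^2\equiv\pm(k+1)\pmod p;\\
\text{IX, X}& 11p=2k^2+k+1,& k\equiv2,3\pmod{11}.
\end{array}
\]
We allow $k<0$. This accounts for the subfamilies labelled (b) in \cite{greene} and for families XI and XII. Family VI is contained in V.

Families I and II consist of the torus knots $T(r,s)$ and their $(2,2rs\pm1)$--cables. Torus knots are small. A closed essential surface in the exterior of one of the cables can be isotoped to be vertical in the cable space. The fiber slope $(2rs\pm1)/2$ is not one of the boundary slopes $0,rs$ of $T(r,s)$, so the surface is the companion torus.

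The dual of a nontrivial Berge knot is prime. Indeed the exterior is irreducible and $\bdry$--irreducible. An essential annulus with the surgery slope would be a cabling annulus, and would make the surgery reducible.

\section{Chains and their surfaces}\label{sec:chains}

In Sections~\ref{sec:chains}--\ref{sec:convexity}, $L$ is a prime knot with $(1,1)$--diagram $\alpha,\beta$.

\subsection{Construction of the surfaces}\label{subsec:construction}
Consider a sequence $\beta=X_0,X_1,\dots,X_n=\alpha$ of curves and link arcs in which consecutive terms are distinct and disjoint. In particular no two link arcs are consecutive. The sequence is a \emph{taut path} if the following hold for $0<i<n$.
\begin{itemize}
\item[(T1)] If $X_i$ is a link arc, then $\Delta(X_{i-1},X_{i+1})\geq2$.
\item[(T2)] If $X_i$ is a curve whose neighbors are link arcs $c,c'$, then $\iota(c,\hat c')\geq4$. Equivalently, $c$ and $c'$ cannot be given disjoint interiors.
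\item[(T3)] If $X_i$ is a curve whose neighbors are a link arc $c$ and a curve $\ell'$, then $\iota(c,\ell')\geq3$.
\item[(T4)] If $X_i$ is a curve whose neighbors are curves, then they are distinct.
\end{itemize}
A \emph{chain} of genus $g\geq1$ is a taut path with $n=2g+2$ in which curves and link arcs alternate.

Let $P\subset\Sigma$ be a pair of pants whose boundary circles are essential. A puncture of $\Sigma$ may serve as one of its holes. Place $P$ horizontally in $T\times I$ and extend each boundary circle vertically, either up or down, with at least one going each way. Add any number of essential vertical annuli missing $P$. We call the result a \emph{step}, and a concatenation of steps a \emph{stack}. Listing the circles that go down and up, the possible steps are
\[ 2\ell\leftrightarrow\hat c,\qquad \ell\leftrightarrow\ell+\hat c,\qquad \ell\leftrightarrow\ell' .\]
In the last kind $P$ is an annulus containing one marked point. Only this kind meets $L$.

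Given a chain $X$, form the stack
\[ 2X_0\to\hat X_1\to2X_2\to\dots\to2X_n \]
and cap it with two meridian disks in each $V_j$. The result $S(X)$ is a closed connected surface in $M-L$, determined up to isotopy by $X$. It consists of $2g+2$ pairs of pants and four disks, so it has genus $g$.

\subsection{The surfaces are essential}
We use the following theorem of Eudave-Mu\~noz (\cite[Theorem 2]{em06}; see also \cite{em99}). Let $\gamma_1,\dots,\gamma_g$ be essential circles on successive level tori, joined in order by monotone arcs to form a graph $\Gamma$. Suppose that:
\begin{itemize}
\item consecutive members of $\beta,\gamma_1,\dots,\gamma_g,\alpha$ have $\Delta\geq2$;
\item $L\subset N(\Gamma)$ is \emph{level}: it runs monotonically twice along each joining arc, and otherwise lies in level annuli about the $\gamma_i$ (for $g=1$, it is one-bridge with respect to that annulus);
\item $L$ is \emph{well wrapped}: cutting $L$ at the disks dual to the joining arcs and rejoining the ends gives a knot $L_i$ of wrapping number at least $2$ in each $N(\gamma_i)$.
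\end{itemize}
Then $\bdry N(\Gamma)$ is meridionally incompressible.

\begin{prop}\label{prop:essential}
If $X$ is a chain, then $S(X)$ is c-essential.
\end{prop}

\begin{proof}
The side of $S(X)$ containing $L$ meets the level tori alternately in twice-marked annuli and twice-marked disks. So it is $N(\Gamma)$ with $\gamma_i$ parallel in $T$ to $X_{2i}$, and $L$ can be made level, as at the end of the proof of \cite[Theorem 3]{em06}. Condition (T1) is the first hypothesis.

Write $N(\gamma_i)=A\times I$, where $A$ is $T$ cut along $X_{2i}$. The knot $L_i$ consists of the two strands, closed up by $c=X_{2i-1}$ below and $c'=X_{2i+1}$ above. Embed $A\times I$ in $S^3$ in the standard way, as the exterior of an unknot $J$. Then $L_i\cup J$ is a two-bridge link with bridge sphere $A$ capped off. Its determinant is $\iota(c,\hat c')\geq4$. If the wrapping number were at most $1$, then $J$ would bound a disk meeting the unknot $L_i$ at most once. The link would be the unlink or the Hopf link, of determinant $0$ or $2$.
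\end{proof}

\subsection{Classification up to isotopy}
The next argument follows the use of one-parameter families by Hatcher and Thurston \cite{ht}, with the curve graph of $\Sigma$ in place of the Farey graph.

\begin{prop}\label{prop:unique}
If $S(X)$ and $S(X')$ are isotopic in $M-L$, then $X=X'$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the graph whose vertices are the isotopy classes of essential circles in $\Sigma$, with edges joining disjoint classes. It has no triangles, since two disjoint classes cut $\Sigma$ into pairs of pants. It has no embedded $4$--cycles either. Indeed two distinct neighbors of a vertex $y$ fill the component of $\Sigma-y$ that is not a pair of pants, so $y$ is their only common neighbor. Hence every closed edge-path of length at most $4$ in $\mathcal C$ is null-homotopic.

Let $S_u$, $u\in I$, be a generic isotopy from $S(X)$ to $S(X')$. We may assume it avoids the small balls in $V_0$ and $V_1$. Every essential circle of $S_u\cap(T\times\{0\})$ is then a copy of $\beta$, and every one in $T\times\{1\}$ is a copy of $\alpha$.

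If $S_u$ is transverse to $T\times\{t\}$, then some circle of intersection is essential in $\Sigma$. Otherwise all the circles bound light disks in the torus. As $S_u$ is c-essential and $M-L$ is irreducible, we could remove them by isotopies, innermost first. This would place $S_u$ to one side of the torus.

The pairs $(u,t)$ where transversality fails form a finite graph in $I^2$ with vertices of valence at most $4$. Label each complementary region by an essential circle of intersection. Crossing an edge of the graph adds or deletes a trivial circle, or performs one band sum. Since $S_u$ is two-sided, the circles before and after can be made disjoint. So adjacent regions have equal or adjacent labels. The labels around a vertex form a null-homotopic loop, and therefore the labelling extends to a map $I^2\to\mathcal C$.

This map is a homotopy rel endpoints between the edge-paths $X_0,\hat X_1,X_2,\dots$ and $X_0',\hat X_1',X_2',\dots$. By (T1) and (T2) neither path backtracks. Homotopic reduced paths in a graph are equal.
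\end{proof}

\section{Structure of surfaces}\label{sec:structure}

For surfaces disjoint from $L$, the normal form below is essentially that of \cite[\S3]{em06}. For the other surfaces compare \cite{emrl}. We give one proof for both cases, since we need conditions (T1)--(T4) in the given diagram.

\begin{lemma}\label{lem:stack}
Let $G\subset T\times I$ be a properly embedded surface transverse to the strands, with no c-disk and with boundary essential in $\Sigma$. If every component of $G$ meets both ends of $T\times I$, then $G$ is isotopic, preserving the strands, to a stack or a union of vertical annuli.
\end{lemma}

\begin{proof}
We first show that $G$ is vertical or has a $\bdry$--compressing disk that misses $L$ and meets $G$ in an arc essential in $G-L$. Choose a link arc $a$ that meets $\bdry G$ essentially. Minimize the intersection of $G$ with the rectangle $a\times I$, so that it consists of arcs.

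Suppose some arc does not join opposite sides of the rectangle, and take an outermost such arc. If both its ends are on one horizontal side, it cuts off the desired disk. If it cuts off a corner, the frontier of a neighborhood of that triangle is the desired disk. Both ends cannot be on one strand, since the frontier of a neighborhood of the bigon would compress $G$.

Otherwise all arcs run from bottom to top, and $G$ misses the strands. An incompressible, $\bdry$--incompressible surface in $\Sigma\times I$ with boundary in $\Sigma\times\bdry I$ consists of vertical annuli. This proves the first claim.

Now induct on $-\chi(G-L)$. Suppose the $\bdry$--compression is at the top. Then $G$ consists of a surface $G'$ in a shorter product, again with no c-disk, followed by a horizontal band.

If all components of $G'$ meet the bottom, then $\bdry G'$ is essential in $\Sigma$. Indeed an innermost inessential circle would bound a light disk component of $G'$. The band is then a step, and induction applies.

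Otherwise exactly one component $Q$ of $G'$ misses the bottom. The band joins $Q$ to a boundary circle $\gamma$ of another component. An incompressible surface in a product with all its boundary in one end is parallel into that end \cite[\S3]{wald}. Apply this in the exterior of the strands, counting the annuli around the strands as part of the top. We find that $Q$ is parallel to a subsurface $\bar Q$ of the top, through a product in which the strands are vertical. No other component enters this product, since all of them reach the bottom. So the band lies outside $\bar Q$.

Flatten $Q$ onto $\bar Q$. Now $G$ consists of $G'-Q$ followed by a horizontal subsurface $R$, the union of $\bar Q$, the band and a collar of $\gamma$. The circle $\gamma$ goes down and the other circles of $\bdry R$ go up. As before $\bdry(G'-Q)$ is essential, so $\bdry R$ is too. Since $Q$ is not an unpunctured disk, $\chi(R-L)<0$. Thus $R$ is a pair of pants, or it is $\Sigma$ cut along a curve. It is accordingly one step or two, and induction applies to $G'-Q$.
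\end{proof}

\begin{thm}\label{thm:structure}
Let $F$ be c-essential. If $F$ misses $L$, then it is isotopic to $S(X)$ for a chain $X$. If $F$ meets $L$, then there is a taut path with two consecutive curves.
\end{thm}

\begin{proof}
Isotope $F$ to meet $V_0\cup V_1$ in cocores of the $1$--handles, as few as possible. Let $G=F\cap(T\times I)$. It is connected and meets both ends. The boundary of a c-disk $D$ for $G$ would bound a light disk $E\subset F$ containing some cocores. By primeness $D\cup E$ bounds a ball with at most a trivial arc of $L$. This ball cannot contain $F$, so pushing $E$ across it reduces the number of cocores. Thus $G$ has no c-disk, and by Lemma~\ref{lem:stack} it is a stack. Since $F$ separates, the stack begins with an even number $2\nu$ of copies of $\beta$.

We use the following obstruction repeatedly.
\begin{itemize}
\item[$(*)$] Suppose two consecutive horizontal pieces contain essential arcs with the same endpoints, lying on circles that join the two pieces. Then the arcs cannot be equal in $\Sigma$. Nor can they cobound a light disk in the complement of the intermediate level circles.
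\end{itemize}
For otherwise vertical rectangles over the arcs, together with that disk, form a light disk with boundary on $G$. Its boundary crosses the decomposition of $G-L$ into pieces essentially, so it is a c-disk.

\smallskip
{\em Part I. Steps involving a circle $\hat c$.}
Suppose copies of both $\ell$ and $\hat c$ are present after some step. Only one complementary region can carry a step, so this step and the next use the same pair of pants. By $(*)$, each of its boundary circles that went up must go up again.

A step $\ell\to\ell+\hat c$ would therefore be repeated forever. So it does not occur, and by symmetry neither does its reverse. Likewise a step $2\ell\to\hat c$ is repeated until no $\ell$ remains, and a step $\hat c\to2\ell'$ is repeated until no $\hat c$ remains. These steps thus come in runs $2\nu\ell\to\nu\hat c\to2\nu\ell'$.

Let $Y=T-N(c)$. Between the two middle steps of a run lies a product $Y\times I$ with interior disjoint from $G$. Its boundary lies in $G$, apart from annuli about $\ell\times\{0\}$ and $\ell'\times\{1\}$. If $\Delta(\ell,\ell')=0$, then $\ell=\ell'$, contrary to $(*)$. If $\Delta(\ell,\ell')=1$, take an arc $a\subset Y$ missing $\ell$ and crossing $\ell'$ once. The frontier of a neighborhood of $(a\times I)\cup(\ell'\times\{1\})$ then compresses $G$. Hence $\Delta(\ell,\ell')\geq2$.

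\smallskip
{\em Part II. A step $\ell\to\ell'$ is never followed by a step $\ell'\to\ell$.}
Consider the lowest such pair. By $(*)$ one step uses the annulus between $\ell$ and $\ell'$ that contains $z$, and the other uses the annulus that contains $w$.

Suppose both $\ell$ and $\ell'$ are present just below the pair. Then the two steps involve different level circles and can be interchanged. The preceding step also exchanges $\ell$ and $\ell'$, in one direction or the other. A suitable order therefore produces a lower pair.

Suppose only $\ell$ is present. Then the two steps merge into a horizontal copy $R$ of $\Sigma$ cut along $\ell$. We may split $R$ again along any curve $\ell''\neq\ell$ disjoint from $\ell$. If the preceding step is $\ell''\to\ell$, this produces a lower pair. If it is $\hat c\to2\ell$, then $(*)$ is violated by an arc that surrounds $\hat c$ and has both ends on the lower circle of $R$. If there is no preceding step, then $R$ together with a cocore in $V_0$ is a twice-punctured disk in $F$. Its boundary also bounds a disk that runs down to a parallel cocore and misses $L$ and the rest of $F$. Then $F$ has a c-disk or is a twice-punctured sphere.

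The pair cannot be lowered indefinitely, so it does not exist. It follows that the steps meeting $L$ come in runs $2\nu\ell\to2\nu\ell'$.

\smallskip
{\em Part III. The path.}
Record the stages $2\nu\ell$ and $\nu\hat c$ as terms $\ell$ and $c$. This gives a sequence from $\beta$ to $\alpha$, and Parts I and II give (T1) and (T4). For the other conditions, work in the twice-marked annulus obtained by cutting $T$ along $X_i$.

If (T2) fails, take spanning arcs of this annulus that miss $c$ and $c'$ respectively. They can be chosen to be equal or to cobound a once-marked disk, contrary to $(*)$.

If (T3) fails, then $\iota(c,\ell')=1$, since $\ell'$ separates the marked points. The two steps share a copy of $X_i$. Take arcs from this copy to itself, one surrounding $c$ and one missing $\ell'$ and surrounding one marked point. They cobound a disk containing only the other marked point, again contrary to $(*)$.

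So the path is taut, and it has consecutive curves exactly when $F$ meets $L$. If $F$ misses $L$, then it consists of $\nu$ parallel copies of one surface, so $\nu=1$. As $F$ is not a sphere, the path is a chain $X$ and $F=S(X)$.
\end{proof}

\section{Convexity}\label{sec:convexity}

For a curve or link arc $\mu$, define $f_\mu$ on curves $\ell$ and link arcs $c$ by
\[ f_\mu(\ell)=2\iota(\mu,\ell),\qquad f_\mu(c)=\iota(\mu,\hat c). \]
Give an edge of a taut path length $2$ if it joins two curves, and length $1$ otherwise.

\begin{lemma}\label{lem:convex}
If $\mu$ is a curve, then $f_\mu$ is convex along every taut path. If $\mu$ is a link arc, then $f_\mu$ is convex along every chain.
\end{lemma}

\begin{proof}
Consider consecutive terms $\ell,c,\ell'$. The once-punctured torus $T-N(c)$ contains $f_\mu(c)/2$ arcs of $\mu$. By (T1) each meets $\ell\cup\ell'$ at least twice. Hence $f_\mu(\ell)+f_\mu(\ell')\geq2f_\mu(c)$.

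Now let the middle term be a curve $\ell$. Its neighbors give circles $x,x'$ in the four-holed sphere $\Sigma-N(\ell)$. Put $\omega(x)=2$ if $x=\hat c$, and $\omega(x)=1$ if $x$ is a curve. The rate of change of $f_\mu$ from $\ell$ towards $x$ is $\iota(\mu,x)-\omega(x)\iota(\mu,\ell)$. So we must show that
\[ \iota(\mu,x)+\iota(\mu,x')\geq\big(\omega(x)+\omega(x')\big)\,\iota(\mu,\ell). \]
It suffices to show that each arc of $\mu-N(\ell)$ meets $x\cup x'$ at least $(\omega(x)+\omega(x'))/2$ times for each of its ends on $\bdry N(\ell)$.

Circles and arcs in a four-holed sphere have slopes. Write $\langle\cdot,\cdot\rangle$ for the absolute determinant of two such slopes. An arc of slope $s$ meets $x$ in $\langle s,x\rangle$ points if it joins distinct holes, and in $2\langle s,x\rangle$ points otherwise. Conditions (T2), (T3) and (T4) say that $\langle x,x'\rangle$ is at least $4$, $3$ and $1$ respectively.

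Take an arc with both ends on $\bdry N(\ell)$. If it meets $x$, then it does so at least $\omega(x)$ times, because $\hat c$ separates. So we may assume that it misses $x$, and hence has the slope of $x$. If $x=\hat c$, it meets $x'$ at least $\langle x,x'\rangle\geq\omega(x)+\omega(x')$ times. If $x$ is a curve, then the arc joins a hole to itself, and meets $x'$ in $2\langle x,x'\rangle\geq\omega(x)+\omega(x')$ points.

An arc ending at a marked point occurs only when $\mu$ is a link arc. Then the path is a chain, so $x$ and $x'$ both surround the marked points and the arc crosses each.
\end{proof}

In particular, if $f_\mu$ vanishes at some term, then it strictly decreases up to its first zero. It also vanishes between any two of its zeros.

\begin{lemma}\label{lem:sign}
Let $\ell$ and $c$ be disjoint. Then $f_\mu(c)<f_\mu(\ell)$ if and only if $\mu$ contains a spanning arc of the annulus $T-N(\ell)$ that misses $\hat c$. If this holds, and $\mu'$ has interior disjoint from $\mu$, then $f_{\mu'}(c)\leq f_{\mu'}(\ell)$.
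\end{lemma}

\begin{proof}
Let $P$ be the pair of pants between $\hat c$ and the two copies of $\ell$. The arcs of $\mu\cap P$ have $f_\mu(c)$ ends on $\hat c$ and $f_\mu(\ell)/2$ ends on each copy of $\ell$. So an arc joins the two copies exactly when $f_\mu(c)<f_\mu(\ell)$. An arc joins $\hat c$ to itself exactly when $f_\mu(c)>f_\mu(\ell)$. Arcs of these two kinds must cross.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On any taut path $f_\beta(X_1)=0$. Also $f_\beta(X_2)>0$, by (T1), (T3) or (T4). By convexity $f_\beta$ strictly increases along $X_1,\dots,X_n$. Likewise $f_\alpha$ strictly decreases along $X_0,\dots,X_{n-1}$.

(1) The bijection follows from Propositions~\ref{prop:essential} and \ref{prop:unique} and Theorem~\ref{thm:structure}. The monotonicity of $f_\beta$ bounds the length of a chain. Convexity gives $f_\mu(X_i)\leq\max\{f_\mu(\alpha),f_\mu(\beta)\}$ for every curve $\mu$. Letting $\mu$ run over a collection that fills $\Sigma$ leaves finitely many possible terms.

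(2) Use the simple diagram. By Lemma~\ref{lem:cut} and Theorem~\ref{thm:structure}, it suffices to rule out a taut path with consecutive curves $\ell=X_i$ and $\ell'=X_{i+1}$. These are parallel in $T$. If $i=0$, then
\[ \iota(\alpha,\ell')<\iota(\alpha,\beta)=\Delta(\alpha,\beta)=\Delta(\alpha,\ell'), \]
which is absurd. The case $i=n-1$ is symmetric.

Otherwise $\iota(\beta,\ell')>\iota(\beta,\ell)$ and $\iota(\alpha,\ell)>\iota(\alpha,\ell')$. Consider the annulus between $\ell$ and $\ell'$ that contains $z$. In it $\beta$ has an arc from $\ell'$ to itself around $z$, and $\alpha$ has an arc from $\ell$ to itself around $z$. The second arc must enter and leave the disk cut off by the first. So $\alpha$ and $\beta$, in minimal position, have intersections of both signs. This is impossible in a simple diagram.
\end{proof}

\section{Twisting}\label{sec:twisting}

Let $\beta$ be horizontal and let $\delta$ be a straight link arc of height $\pm1$, so that $\iota(\delta,\beta)=1$. The \emph{fan} $\F$ of $\delta$ is the set of curves and link arcs with $f_\delta=2$. It consists of the curves that cross $\delta$ once and the link arcs $c\neq\delta$ with interior disjoint from $\delta$. The slope of such a link arc is defined to be that of the circle $c\cup\delta$.

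\begin{lemma}\label{lem:lift}
Each edge-path from $\infty$ in the Farey graph is the sequence of slopes of a unique sequence $\beta=X_0,X_1,\dots$ in $\F$ in which curves and link arcs alternate and consecutive terms are disjoint. Every such sequence arises in this way. It satisfies (T1) and (T2) if and only if the edge-path is minimal.
\end{lemma}

\begin{proof}
If $\ell,c\in\F$ are disjoint, then $\ell$ crosses $c\cup\delta$ once, so their slopes are adjacent. Cutting $T$ along $\ell\cup\delta$, or along $c\cup\delta$, gives an annulus. The members of $\F$ of the other kind that are disjoint from the given one appear as spanning arcs of this annulus. They differ by twists about its core, and there is exactly one for each adjacent slope.

Condition (T1) is minimality at a link arc. Suppose $c,c'\in\F$ miss $\ell$ and their slopes have intersection number $h$. Then they differ by $h$ twists, and $c\cup c'$ is homologous to $\pm h[\ell]$. So they can be given disjoint interiors exactly when $h\leq1$.
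\end{proof}

We call this sequence the \emph{lift} of the edge-path. To see where it ends we introduce an angle. Name the upper end of $\delta$ as $z$, so that $z-w$ has direction $\theta_0\in(0,\pi)$. Shrink $\delta$ towards its midpoint and then rotate it, by an ambient isotopy. For each $\theta'\in\R$ this gives a \emph{model} of $(T,\delta)$ in which $\delta$ is a very short segment and $z-w$ has direction $\theta'$.

Let $\theta\in\R$ be the direction of a primitive vector $v\in\Z^2$. We define two members of $\F$.
\begin{itemize}
\item In the models with $\theta-\pi<\theta'<\theta$, the curve $\ell(\theta)$ is the straight circle parallel to $v$ through the midpoint of $\delta$.
\item In the models with $|\theta'-\theta|<\pi$, the link arc $c(\theta)$ is the segment from $z$ to $w+v$.
\end{itemize}
These vary by isotopy as $\theta'$ moves in the stated ranges, so they are well defined. For example $\beta=\ell(\pi)$. Adding $\pi$ to $\theta$ applies a half twist about $\delta$. Members of $\F$ cross $\hat\delta$ essentially, so no nonzero power of this half twist fixes them. Thus different angles give different members.

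For a finite slope $s$, let $\theta_s\in(0,\pi)$ satisfy $\cot\theta_s=s$.

\begin{lemma}\label{lem:twist}
The lift of a minimal path from $\infty$ to $r$ with twist $t$ ends at $c(\theta_r+\frac t2\pi)$ if $t$ is even, and at $\ell(\theta_r+\frac{t+1}2\pi)$ if $t$ is odd.
\end{lemma}

\begin{proof}
If the slopes are adjacent and $\theta<\varphi<\theta+\pi$, then $c(\theta)$ and $\ell(\varphi)$ are disjoint, as one sees in the model $\theta'=\theta$. By uniqueness of lifts, the angle therefore drops by less than $\pi$ from a curve to a link arc, and rises by less than $\pi$ from a link arc to a curve.

Write the angle of $X_i$ as $\theta_{s_i}+m_i\pi$. Then $m_1=0$. From a link arc to a curve, $m_i$ rises by $1$ if the slope increases and is unchanged otherwise. From a curve to a link arc, $m_i$ is unchanged if the slope increases and drops by $1$ otherwise. The formula follows by induction.
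\end{proof}

\begin{lemma}\label{lem:trap}
Let $X$ be a chain.
\begin{enumerate}
\item The function $f_\delta$ is nondecreasing along $X$. In particular $f_\delta\geq2$ on $X$, and if $\alpha\in\F$ then all of $X$ lies in $\F$.
\item Suppose $\mu$ has interior disjoint from $\delta$, and $X_h$ is the first term with $f_\mu(X_h)=0$. Then $X_0,\dots,X_h\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link arc $X_1$ misses $\beta$, so it is not $\delta$. Thus $f_\delta(X_1)\geq2=f_\delta(X_0)$, and (1) follows from convexity. In (2), $f_\mu$ strictly decreases up to $X_h$. By Lemma~\ref{lem:sign}, $f_\mu$ and $f_\delta$ cannot change in opposite directions along an edge. So $f_\delta$ does not increase up to $X_h$.
\end{proof}

\section{The chains of Berge knots}\label{sec:berge}

By Theorem~\ref{thm:general}, the isotopy classes of closed essential surfaces for a nontrivial Berge knot correspond to the chains in a simple diagram of its dual. We prove Theorem~\ref{thm:main} by listing these chains.

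\subsection{Families VII and VIII}
Since $k^2\equiv\pm(k+1)$, we may use the diagram of $K(p,k+1,k)$. Thus $\alpha$ has slope $r=(k+1)/p$. Let $\delta$ be the straight link arc with vector $(k/p,1)$. Its determinants with $(1,0)$ and $(k+1,p)$ are both $\pm1$. So $\alpha$ and $\beta$ each cross $\delta$ once, and we may assume they do so at its midpoint.

As $k/p<r$, we have $\theta_0>\theta_r$, and therefore $\alpha=\ell(\theta_r+\pi)$. By Lemmas~\ref{lem:lift}, \ref{lem:twist} and \ref{lem:trap}(1), the chains are exactly the lifts of the minimal paths from $\infty$ to $r$ with twist $1$. A path with $2g+2$ edges has coefficients $a_0,\dots,a_{2g+1}$. This proves Theorem~\ref{thm:main}(1).

For example, $(p,k)=(49,18)$ gives $19/49=[2,-2,-3,2,2]$, and hence a surface of genus $2$.

\subsection{Diagrams for the other families}
In families III--V, if $d=1$ or $|e|\leq1$ then $p=ik\pm1$ with $\gcd(i,k)\leq2$. In IX and X, the nontrivial knots with $|k|<11$ have parameters equivalent to $(11,3)$ and $(14,5)$. All of these belong to families I and II, which were treated in \S\ref{subsec:berge}. We discard them.

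In the remaining cases of III--V, the listed residue modulo $k^2$ has absolute value strictly between $|k|$ and $k^2-|k|$. So $|k|<p$, and this holds in IX and X as well.

We now allow $p$ to be negative, to absorb the sign in the congruences. Define $q$ as follows, where $m\in\Z$.
\[
\begin{array}{llll}
&p&q&\text{identity}\\ \hline
\text{III}&(2k-1)d+mk^2&2k+3+me(k+1)&qk^2-e(k+1)p=1\\
\text{IV}&(k-1)d+mk^2&2k-3+me(k-1)&qk^2-e(k-1)p=-1\\
\text{V}&(k+1)d+mk^2&2k+3+me(2k-1)&qk^2-e(2k-1)p=1\\
\text{IX, X}&(2k^2+k+1)/11&2k-1&qk^2-11(k-1)p=1
\end{array}
\]
Since $qk^2\equiv\pm1\pmod p$, we may use the diagram of $K(p,q,kq)$. In it the vector $(kq/p,k)$ gives a straight link arc $\rho$ disjoint from $\alpha$.

We may slide one end of $\rho$ horizontally, by an isotopy of $T$ that fixes $\beta$. The segment $\rho$ remains a link arc as long as its slope meets no fraction of denominator at most $|k|$. Say that $\rho$ \emph{slides to} $r$ if no such fraction lies strictly between $q/p$ and $r$. We may then assume that the slope of $\rho$ is arbitrarily close to $r$, on the same side as $q/p$. The curve $\alpha$ is carried along. It keeps its homology class and stays disjoint from $\rho$.

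\begin{lemma}\label{lem:end}
Let $X_0,\dots,X_n$ be a chain and let $X_h$ be the first zero of $f_\rho$. Then either $h=n$, or $h=n-2$ and $X_{n-1}=\rho$.
\end{lemma}

\begin{proof}
Since $f_\rho(\alpha)=0$, the function $f_\rho$ vanishes from $X_h$ on. The only link arc on which it vanishes is $\rho$. The term before $\rho$ would also be a zero, so $X_h$ is a curve. By (T2), two successive link arcs cannot both be $\rho$.
\end{proof}

\subsection{Family V}

\begin{prop}\label{prop:V}
The knots of family V with $d\geq3$ and $|e|\geq2$ are small.
\end{prop}

\begin{proof}
If $(e,m)=(2,-1)$, then $|p|=2d^2-4d+1$ and $k(k-2)=2|p|+1$. Replacing $k$ by $2-k$ changes $(d,e,m)$ to $(d-2,-2,1)$. For $d=3$ this is the trefoil, with $|p|=7$. So we may assume $(e,m)\neq(2,-1)$. Put
\[ D=qd-2p=d+m(de-2)=d(em+1)-2m. \]
The second expression shows that $|D|\geq d$. The third shows that $|D|>|em+1|$ whenever $|em+1|>|m|$. The only other case is $|em+1|=1$, where the same inequality follows from $|D|\geq d$.

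We claim that $\rho$ slides to $2/d$. The vectors $v_\pm=(2e\pm1,\frac12(2k+1\pm d))$ form a basis of $\Z^2$. Their difference is $(2,d)$ and their heights have the same sign. Their determinants with $(q,p)$ are $\frac12(em+1\mp D)$, which have opposite signs. So $q/p$ lies between their slopes. One of these slopes has denominator $\frac12(|2k+1|+d)>|k|$ and is the mediant of the other and $2/d$. Thus $q/p$ lies in a Farey interval with endpoint $2/d$ whose interior fractions all have denominator greater than $|k|$. This proves the claim.

After the slide, let $\delta$ be the straight link arc with vector $\rho-e(2,d)$, which has height $-1$. Both $\rho$ and $\delta$ are nearly parallel to $(2,d)$, so both miss a straight curve $u$ with that direction. The loop $\rho\cup\delta$ is homologous to $\pm e[u]$, which is not primitive. Hence $\rho\notin\F$. Suppose $X$ is a chain, and apply Lemma~\ref{lem:end}.

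{\em Case 1. $X_{n-1}=\rho$.}
Then $f_u(X_{n-1})=0$. By Lemma~\ref{lem:trap}(2) the first zero of $f_u$ lies in $\F$, so it comes before $\rho$. Hence $f_u(X_{n-2})=0$. The circles $X_{n-2}$ and $\hat\rho$ cut $\Sigma$ into pairs of pants, so $u=X_{n-2}$. But $f_\delta(u)=0$, contrary to Lemma~\ref{lem:trap}(1).

{\em Case 2. $f_\rho$ strictly decreases along all of $X$.}
By Lemma~\ref{lem:sign}, $f_u$ never increases. We show that it drops at the first step.

The curve $u$ meets the annulus $T-N(\beta)$ in $d$ spanning arcs. They are not all parallel in $\Sigma$. Otherwise some $c\in\F$ would miss both $\beta$ and $u$, so that $c\cup\delta$ would be parallel to $u$ and cross $\beta$ once, giving $d=1$. So two of these arcs cut the annulus into once-marked rectangles. Any spanning arc disjoint from $u$ is parallel to one of the two. By Lemma~\ref{lem:sign}, $\rho$ has a spanning arc missing $\hat X_1$. Hence so does $u$, and $f_u(X_1)<f_u(\beta)$.

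Therefore $2|D|\leq f_u(\alpha)<f_u(\beta)=2d$, a contradiction.
\end{proof}

\subsection{Families III, IV, IX and X}
Let $b=k-1$ in III and $b=k+1$ otherwise. Put $e=11$ in IX and X. The vector $(e,b)$ is primitive. Set $r=e/b$ and $N=ep-bq$. Then $N=2+me$ in III and IV, and $N=2$ in IX and X. In all cases $N\neq0$ and
\begin{equation}\label{eq:N}
ep=Nk^2\pm b,\qquad |e|\leq|k|.
\end{equation}
If $|N|=1$, then $k^2\equiv\pm b\pmod p$. So $k$ or $-k$ satisfies the congruence of Theorem~\ref{thm:main}(1). Assume from now on that $|N|\geq2$.

\begin{prop}\label{prop:rest}
Let $t_0=0$ if $|b|>|k|$, and $t_0=2\sgn(r)$ if $|b|<|k|$. The chains are obtained by appending $\alpha$ to the lifts of those minimal paths from $\infty$ to $r$ that have twist $t_0$ and whose penultimate vertex $s$ has $\Delta(s,\alpha)\geq2$.
\end{prop}

\begin{proof}
If a fraction of denominator $y$ lies strictly between $r$ and $q/p$, then
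\[ \frac{|N|}{|bp|}=\Big|r-\frac qp\Big|\geq\frac1{y|b|}+\frac1{y|p|}. \]
So $y|N|\geq|p|+|b|$. But \eqref{eq:N} gives $|kN|<|p|+|b|$. Hence $\rho$ slides to $r$. Also $ep$ has the sign of $N$, so $r-q/p=N/(bp)$ has the sign of $r$.

Perform the slide, and orient $\rho$ and $v=\pm(e,b)$ upwards. Let $\delta$ be the straight link arc whose vector is whichever of $\pm(\rho-v)$ has height $1$. Its direction $\theta_0$ is close to $\theta_r$. For $0<\lambda\leq1$, the segments from $0$ to $v\pm\lambda\delta$ contain no other lattice point. So $\rho$ remains a straight link arc while $\delta$ shrinks, and we can read off its angle.

If $|b|>|k|$, then $\rho$ runs from $z$ to $w+v$, and $\rho=c(\theta_r)$. If $|b|<|k|$, then $\rho$ runs from $z$ to $w-v$, and $\rho=c(\theta_r\pm\pi)$. The sign is that of $\theta_0-\theta_r$, which is that of $r-q/p$. In both cases $\rho=c(\theta_r+\frac{t_0}2\pi)\in\F$.

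Since $\alpha$ misses $\rho$, we have $\iota(\alpha,\delta)\geq\Delta(\alpha,\rho\cup\delta)=|N|$. Thus $\alpha\notin\F$. By Lemma~\ref{lem:trap}(2) with $\mu=\rho$, and Lemma~\ref{lem:end}, every chain has $X_{n-1}=\rho$ and $X_0,\dots,X_{n-1}\in\F$. Lemmas~\ref{lem:lift} and \ref{lem:twist} identify these initial segments. The condition on $s$ is (T1) at $\rho$.
\end{proof}

It remains to list these paths. Replacing $r$ by $-r$ negates all twists. So for this purpose we may assume that either $r>0$ and $t_0=0$, or $r<0$ and $t_0=-2$. Write $1/r=j+x$ with $j\in\Z$ and $0<x<1$. With $|e|=2i+1$ we find the following.
\[
\begin{array}{lll}
\text{III}& x=2/(2i+1),& j=\pm d;\\
\text{IV}& x=(i+1)/(2i+1),& j=(d-1)/2\text{ if }e>0,\quad j=-(d+1)/2\text{ if }e<0;\\
\text{IX, X}& x=3/11,\ 4/11,& j=\lfloor(k+1)/11\rfloor.
\end{array}
\]
In every case $j\geq1$ or $j\leq-2$. In III we have $|j|\geq2$.

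Apply the automorphism $s\mapsto1/s-j$ of the Farey graph. It sends $\infty$, $0$ and $r$ to $-j$, $\infty$ and $x$, and it reverses order on each side of $0$. A minimal path from $-j$ to $x$ stays in its strip of triangles. So it first reaches $0$ or $1$, either directly through $\infty$ or along consecutive integers. It ends with a \emph{tail}, that is, a minimal path from $0$ or $1$ to $x$ whose other vertices lie in $(0,1)$.

Let $\tau$ be the number of increasing edges of a tail minus the number of decreasing edges. Reading the tails off the strips gives the following complete list.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|lr|lr}
x&\text{tails from }0&\tau&\text{tails from }1&\tau\\ \hline
\frac2{2i+1}&0,\frac1{i+1},x&2&1,\frac12,\dots,\frac1i,x&-i\\
&0,\frac1i,x\quad(i\geq2)&0&&\\ \hline
\frac{i+1}{2i+1}&0,\frac12,x&2&1,\frac23,\frac35,\dots,x&-i\\
&&&1,\frac12,x\quad(i\geq2)&0\\ \hline
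\frac3{11}&0,\frac14,x&2&1,\frac12,\frac13,\frac14,x&-2\\
&0,\frac13,\frac27,x&-1&1,\frac12,\frac13,\frac27,x&-4\\ \hline
\frac4{11}&0,\frac13,x&2&1,\frac12,\frac13,x&-1\\
&0,\frac12,\frac25,\frac38,x&-2&1,\frac12,\frac25,\frac38,x&-4
\end{array}
\]

If the transformed path passes through $\infty$, then the original path has twist $\sgn(j)-\tau$. This equals $t_0$ only for $\tau=1$, which does not occur. So the path runs along the integers.

Suppose $j\leq-2$. The twist is $|j|-2-\tau$ for a tail from $1$, and $|j|-1-\tau$ for a tail from $0$. Twist $-2$ would require $\tau\geq2$ or $\tau\geq3$ respectively. Neither occurs.

Suppose $j\geq1$. For a tail from $0$ the twist is $1-j-\tau$. For a tail from $1$ it is $-j-\tau$, and minimality requires that the second vertex of the tail not be $\frac12$. Since $j\neq1$ in III, twist $0$ occurs in exactly three cases, with one path in each.

{\em Case 1. $x=\frac3{11}$ and $j=2$.}
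Here $(p,k)=(107,24)$ and $q=47$. The original path is $\infty,1,\frac12,\frac37,\frac7{16},\frac{11}{25}$, and $\Delta(\frac7{16},\frac{47}{107})=3$. We obtain one chain, of genus $2$.

{\em Case 2. $x=\frac4{11}$ and $j=3$.}
Here $(p,k)=(239,36)$ and $q=71$. The original path is $\infty,1,\frac12,\frac13,\frac27,\frac5{17},\frac8{27},\frac{11}{37}$, and $\Delta(\frac8{27},\frac{71}{239})=5$. We obtain one chain, of genus $3$.

{\em Case 3. Family IV with $i=j$, that is, $d=e$.}
If $d=3$, then $k=4$ and $p\equiv\pm9\pmod{16}$, so the knot is in family I or II. Let $d\geq5$. Then $|N|=|2+md|\geq2$ for every $m$, so our standing assumption holds. The path has $d$ edges. Its penultimate vertex $s$ is the slope of $(d-2,\frac12(d-1)^2)$, and
\[ \Delta(s,\alpha)=\Big|\,d-2+\frac{m(d-1)^2}{2}\Big|\geq3. \]
We obtain one chain, of genus $(d-1)/2$.

These three cases give Theorem~\ref{thm:main}(2). By Propositions~\ref{prop:V} and \ref{prop:rest}, a Berge knot not covered by (1) or (2) is in family I or II, or has no chain. This gives (3) and completes the proof of Theorem~\ref{thm:main}. \qed

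\section{Applications}

\begin{cor}\label{cor:finite}
The complement of a nontrivial Berge knot contains only finitely many connected closed essential surfaces up to isotopy, and the slope of Berge's lens space surgery is not a boundary slope.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:general} to the dual knot, whose meridian is that slope.
\end{proof}

For the remaining corollaries we use the identities
\[ [\dots,a,\pm2,a',\dots]=[\dots,a\mp1,\mp2,a'\mp1,\dots],\qquad [\dots,a,2]=[\dots,a-1,-2]. \]
We call such a change a \emph{flip}. It preserves the length of the expansion.

\begin{cor}\label{cor:many}
For each $n\geq1$ some Berge knot has at least $\binom{2n}{n}$ pairwise non-isotopic closed essential surfaces of genus $2n+4$ in its complement.
\end{cor}

\begin{proof}
We enlarge an expansion symmetrically, as in the examples of \cite{baker}. Let $A(a)=\left(\begin{smallmatrix}0&1\\-1&a\end{smallmatrix}\right)$. Suppose $q/p=[a_1,\dots,a_l]$ in lowest terms, with $p>0$ and all $|a_i|\geq2$. Then $(q,p)$ is the first column of
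\[ H=-\sgn(a_1\cdots a_l)\,A(a_1)\cdots A(a_l)A(0). \]
If $H$ has trace $1$, then $q(1-q)\equiv1\pmod p$. So $(p,q-1)$ are parameters in family VII.

For $[-2,2,2,-3,-2,2,3]$, which has twist $1$, we get $H=\left(\begin{smallmatrix}-128&-49\\337&129\end{smallmatrix}\right)$, of trace $1$. Since $A(a)A(0)A(-a)=-A(0)$, adding $-a$ at the front and $a$ at the end conjugates $H$. It also preserves the twist.

In this way add $4,2,4,\dots,2,4$, with $n$ twos, at the end, and its negative at the front. The new expansion has length $4n+9$. Flip any $h$ of the new entries $2$ and any $h$ of the new entries $-2$. The result is minimal and has twist $1$. This gives $\sum_h\binom nh^2=\binom{2n}n$ expansions, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\begin{cor}\label{cor:em}
For each $g\geq2$ some $(1,1)$--knot in $S^3$ has at least $\binom{g}{\lfloor g/2\rfloor}$ pairwise non-isotopic closed meridionally incompressible surfaces of genus $g$ in its complement.
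\end{cor}

\begin{proof}
Take $\beta$ and $\delta$ as in Section~\ref{sec:twisting}. In the expansion $[4,2,4,2,\dots,4,2]$ of length $2g$, flip any $\lfloor g/2\rfloor$ of the twos. The resulting minimal paths have the same endpoint and the same even twist. By Lemma~\ref{lem:twist} their lifts all end at the same link arc $c$.

Let $\alpha$ be a curve disjoint from $c$ with a large integer slope. Then $\alpha$ has $\Delta\geq2$ with the penultimate vertex of each path, so appending $\alpha$ turns each lift into a chain of genus $g$. Since $\Delta(\alpha,\beta)=1$, the diagram defines a knot in $S^3$. Its group has two generators, so it is prime \cite{norwood}. Now apply Theorem~\ref{thm:general}(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{baker} K.~L. Baker, \emph{Closed essential surfaces in the complements of large volume Berge knots}, arXiv:math/0509082.

\bibitem{berge} J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

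\bibitem{cjr} M.~Culler, W.~Jaco and H.~Rubinstein, \emph{Incompressible surfaces in once-punctured torus bundles}, Proc. London Math. Soc. (3) \textbf{45} (1982), 385--419.

\bibitem{em99} M.~Eudave-Mu\~noz, \emph{Incompressible surfaces in tunnel number one knot complements}, Topology Appl. \textbf{98} (1999), 167--189.

\bibitem{em06} M.~Eudave-Mu\~noz, \emph{Incompressible surfaces and $(1,1)$-knots}, J. Knot Theory Ramifications \textbf{15} (2006), 935--948. Our references are to the version arXiv:math/0201121.

\bibitem{emrl} M.~Eudave-Mu\~noz and E.~Ram\'irez-Losada, \emph{Meridional surfaces and $(1,1)$-knots}, Trans. Amer. Math. Soc. \textbf{361} (2009), 671--696.

\bibitem{fh} W.~Floyd and A.~Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{greene} J.~E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

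\bibitem{ht} A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{norwood} F.~H. Norwood, \emph{Every two-generator knot is prime}, Proc. Amer. Math. Soc. \textbf{86} (1982), 143--147.

\bibitem{ras} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{wald} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
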